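\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathcal R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\red}{\mathrm r}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Automatic positivity and ideals]{Automatic positivity and ideals in\\ twisted Banach algebra crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every isometric projective representation $\rho$ of a discrete amenable group on a non-zero Banach space there is a tracial state $\phi$ on the twisted group $C^*$-algebra such that $\phi(f^*f)\leq\|\rho(f)\|^2$ for all $f$ in the group algebra. The traces with this property are exactly the traces of one quotient of the $C^*$-algebra. This yields a uniqueness theorem for Banach algebra crossed products without any freeness assumption. For a twisted action on $C_0(X)$ with amenable interior isotropy, the reduced $C^*$-crossed product has the intersection property if and only if every Banach algebra representation that is injective on $C_0(X)$ dominates the Fourier coefficients. In particular, the $C^*$-crossed product is simple if and only if all reduced Banach algebra crossed products are simple. We also show that every reduced group Banach algebra of an amenable group consists of square summable functions.
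\end{abstract}
\maketitle

\section{Introduction}

The intersection property is the basic tool for describing ideals in crossed products by discrete groups. For amenable actions on a locally compact space $X$ it is equivalent to topological freeness, by theorems of Kawamura--Tomiyama \cite{KT} and Archbold--Spielberg \cite{AS}. For twisted actions topological freeness is still sufficient, but it is far from necessary. Matrix algebras and irrational rotation algebras are simple twisted crossed products for actions on one point, and many further examples can be found in \cite{BO}.

Bardadyn and Kwa\'sniewski \cite{BK} carried this theory over to Banach algebras. They introduced a large class of completions $F_\RR(\alpha,u)$ of the twisted convolution algebra $F(\alpha,u)=\ell^1(G,C_0(X))$, which includes the $L^p$-operator algebra crossed products. They proved that topological freeness implies the intersection property for all the reduced ones. With McKee they extended this to \'etale groupoids \cite{BKM}. Their converse in the twisted case involves the restrictions of the action to all cyclic subgroups \cite[Theorem 5.12]{BK}, so it does not say what the right hypothesis is for one given twisted action. The natural candidate is the intersection property for the $C^*$-algebra. The obstacle, stressed in \cite{BK}, is the lack of positivity. A general completion has no involution and need not map to any $C^*$-algebra, and it is not clear why its quotients should carry any positive functionals.

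Earlier results that go beyond topological freeness use special features of the norm or of the group. Hejazian--Pooya \cite{HP} and Phillips \cite{Phi} transfer Powers averaging from $\ell^2$ to $\ell^p$, $1<p<\infty$, and to related sequence spaces by interpolation. Herz's theorem \cite{Herz}, that for an amenable group the convolution norm on $\ell^p$ dominates the $C^*$-norm, rests on the geometry of $L^p$-spaces. For twisted convolution algebras of $\Z^n$ simplicity can be decided directly, see \cite{GL}.

In this article we show that for amenable groups \emph{positivity is automatic, whatever the norm}. Let $H$ be a discrete amenable group with a cocycle $\sigma$, and let $\rho$ be any non-zero contractive homomorphism from $\ell^1(H,\sigma)$ to a Banach algebra. We prove (Theorem \ref{thm:positivity}) that there is a tracial state $\phi$ on $C^*(H,\sigma)$ with
\begin{equation}\label{eq:intro}
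\phi(f^*f)^{1/2}\leq\|\rho(f)\|,\qquad f\in\ell^1(H,\sigma).
\end{equation}
Moreover, \eqref{eq:intro} holds for \emph{every} trace that is weakly contained in the GNS representation of a state continuous with respect to $\|\rho(\cdot)\|$. Consequently every reduced group Banach algebra of $H$ lies between $\ell^1(H)$ and $\ell^2(H)$, and if $C^*(H,\sigma)$ is simple, then $\|f\|_2\leq\|\rho(f)\|$ for every $\rho$ (Corollary \ref{cor:l2}). The exponent $2$ is optimal (Example \ref{ex:sharp}).

Our main application settles the above question for all twisted actions whose interior isotropy groups are amenable. This class contains all amenable actions and all topologically free actions. We prove (Theorem \ref{thm:main}) that $C_0(X)$ detects ideals in $C^*_\red(\alpha,u)$ if and only if
\[
\sup_{t\in G}\|b(t)\|_\infty\leq\|\psi(b)\|,\qquad b\in F(\alpha,u),
\]
for every contractive homomorphism $\psi$ into a Banach algebra that is injective on $C_0(X)$. It follows that $C^*_\red(\alpha,u)$ is \emph{simple} if and only if all reduced Banach algebra crossed products are simple (Theorem \ref{thm:simple}). These include $\ell^1(G,C_0(X))$ and the $L^1$- and $L^\infty$-crossed products, where interpolation gives no information. We obtain a corresponding description of the \emph{ideal lattice} (Theorem \ref{thm:lattice}). For minimal actions of amenable groups on compact spaces we also show that all reduced Banach algebra crossed products are semisimple and stably finite (Theorem \ref{thm:finite}). We do not decide whether simplicity of one particular algebra, such as $F(\alpha,u)$, already forces simplicity of the $C^*$-algebra. That is a twisted relative of the $C^*$-uniqueness problem for amenable groups, see \cite{LN}, \cite{AR}.

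The proof of \eqref{eq:intro} has two steps. First we construct almost invariant Hilbertian seminorms by maximising a product over a F\o lner set. This extremal problem is modelled on John's ellipsoid \cite{John} and Lozanovskii's factorisation \cite{Loz}. Then we observe that the tensor $f\otimes\overline f$, whose norm is controlled by $\|\rho(f)\|$, becomes almost self-adjoint after compression by a F\o lner average. So the argument of Kre\u\i n and Lax for symmetrisable operators \cite{Lax} applies to it, although we have no control of $\|\rho(f^*)\|$. The passage from almost invariant densities to Hilbert--Schmidt operators is the one used by Connes \cite{Con} and Bekka \cite{Bek}. The reduction from crossed products to isotropy groups is a Banach algebra analogue of constructions of Christensen and Neshveyev \cite{CN1}, \cite{CN2}.

Section \ref{sec:prelim} sets up notation and recalls the crossed products of \cite{BK}. Section \ref{sec:positivity} contains the positivity theorem. In Section \ref{sec:local} we localise a representation at isotropy groups and attach to it an ideal in the $C^*$-crossed product. The uniqueness theorem is proved in Section \ref{sec:intersection}, and its structural consequences are collected in Section \ref{sec:consequences}.

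\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{BK}. A discrete group $G$ acts by homeomorphisms $\varphi_t$ on a non-empty locally compact Hausdorff space $X$, and $\alpha_t(a)=a\circ\varphi_{t^{-1}}$. The twist $u$ is a normalised $2$-cocycle on $G$ with values in the group $C_u(X)$ of continuous unimodular functions. The Banach $*$-algebra $F(\alpha,u)=\ell^1(G,C_0(X))$ has the product
\begin{equation}\label{eq:product}
(bc)(r)=\sum_{st=r}b(s)\,\alpha_s(c(t))\,u(s,t)
\end{equation}
and the involution $b^*(t)=\alpha_t(b(t^{-1})^*)u(t,t^{-1})^*$. It is an ideal in the algebra $\ell^1(G,C_b(X))$ defined by the same formulas. There the elements $\delta_t$ are unitary and satisfy $\delta_s\delta_t=u(s,t)\delta_{st}$ and $\delta_ta\delta_t^*=\alpha_t(a)$.

Ideals are always closed and two-sided. A \emph{representation} is a contractive homomorphism into a Banach algebra. Since $C_0(X)$ contains a contractive approximate unit for $F(\alpha,u)$, every representation $\psi$ of $F(\alpha,u)$ satisfies
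\begin{equation}\label{eq:mult}
\|\psi(zbw)\|\leq\|z\|_1\,\|\psi(b)\|\,\|w\|_1,\qquad b\in F(\alpha,u),\ \ z,w\in\ell^1(G,C_b(X)).
\end{equation}

\begin{defn}[{\cite[Section 4]{BK}}]
A \emph{Banach algebra crossed product} $F_\RR(\alpha,u)$ is the completion of $F(\alpha,u)$ in a submultiplicative norm with $\|b(1)\|_\infty\leq\|b\|_\RR\leq\|b\|_1$. The maps $b\mapsto b(t)$ then extend to contractions $E_t^\RR:F_\RR(\alpha,u)\to C_0(X)$. The crossed product is \emph{reduced} if $\mathcal N_\RR:=\bigcap_{t\in G}\ker E_t^\RR$ is zero.
\end{defn}

The space $\mathcal N_\RR$ is an ideal with $\mathcal N_\RR\cap C_0(X)=\{0\}$, see \cite[Lemma 4.2]{BK}. Reduced crossed products include $F(\alpha,u)$, the reduced $C^*$-crossed product $C^*_\red(\alpha,u)$, and the algebras $F^P_\red(\alpha,u)$ for $P\subseteq[1,\infty]$. We realise $C^*_\red(\alpha,u)$ on $\ell^2(X\times G)$ by
\begin{equation}\label{eq:regular}
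\Lambda_2(b)\xi(x,t)=\sum_{s\in G}b(s)(x)\,u(s,s^{-1}t)(x)\,\xi(\varphi_{s^{-1}}(x),s^{-1}t).
\end{equation}
We say that $C_0(X)$ \emph{detects ideals} in a crossed product, or that the \emph{intersection property} holds, if every non-zero ideal meets $C_0(X)$ non-trivially.

When the space is a point we write $H$ for the group, $\sigma\in Z^2(H,\T)$ for the normalised twist, and $\ell^1(H,\sigma)$ for the algebra. A \emph{state} on $\ell^1(H,\sigma)$ is a linear functional with $\omega(\delta_1)=1$ and $\omega(f^*f)\geq0$ for all $f$. We identify it with its extension to $C^*(H,\sigma)$. The canonical trace $\tau(f)=f(1)$ satisfies $\tau(f^*f)=\|f\|_2^2$. If $H$ is amenable, then $C^*(H,\sigma)=C^*_\red(H,\sigma)$, see \cite{ZM}.

\begin{defn}
A seminorm $\nu$ on $\ell^1(H,\sigma)$ is \emph{admissible} if it is non-zero, submultiplicative and bounded by $\|\cdot\|_1$. A state $\omega$ is \emph{$\nu$-continuous} if $|\omega|\leq C\nu$ for some constant $C$. We denote by $\pi_\nu$ the direct sum of the GNS representations of all $\nu$-continuous states, viewed as a representation of $C^*(H,\sigma)$.
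\end{defn}

The admissible seminorms are exactly those of the form $\|\rho(\cdot)\|$ for a non-zero representation $\rho$. They satisfy $\nu(\delta_1)=1$ and $\nu(\delta_sf\delta_t)=\nu(f)$. No relation between $\nu(f^*)$ and $\nu(f)$ is assumed.

If $\omega$ is $\nu$-continuous and $g\in\ell^1(H,\sigma)$ satisfies $\omega(g^*g)=1$, then $\omega(g^*\,\cdot\,g)$ is again a $\nu$-continuous state. These states come from a dense set of unit vectors in the GNS space of $\omega$. Hence
\begin{equation}\label{eq:norm_states}
\|\pi_\nu(c)\|=\sup\{\omega(c):\omega\text{ is a $\nu$-continuous state}\},\qquad 0\leq c\in C^*(H,\sigma).
\end{equation}

\section{Amenable groups and positivity}\label{sec:positivity}

Throughout this section $H$ is a discrete amenable group, $\sigma\in Z^2(H,\T)$, and $\nu$ is an admissible seminorm on $A:=\ell^1(H,\sigma)$. We first show that $\pi_\nu\neq0$.

Let $\QQ$ be the set of positive semidefinite sesquilinear forms $q$ on $A$, linear in the first variable, such that $q(v,v)\leq\nu(v)^2$ for all $v\in A$. Every $q\in\QQ$ satisfies $|q(v,w)|\leq\nu(v)\nu(w)$. So $\QQ$ is convex and compact in the topology of pointwise convergence. For $q\in\QQ$ and a finitely supported probability measure $\mu$ on $H$ we put
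\[
q^\mu(v,w):=\sum_{s\in H}\mu(s)\,q(\delta_sv,\delta_sw).
\]
This form again belongs to $\QQ$. Averaging makes a form almost invariant, but it might also make it very small. The next lemma shows that this can be avoided.

\begin{lem}\label{lem:forms}
If $\mu$ is symmetric and $0<\varepsilon<1$, then there are $q\in\QQ$ and $v\in A$ such that $\nu(v)=1$ and $q^\mu(v,v)>1-\varepsilon$.
\end{lem}
\begin{proof}
By amenability there is a finite non-empty set $S\subseteq H$ with
\[
\kappa:=\frac1{|S|}\sum_{r,t\in S}\mu(rt^{-1})=\sum_{s\in H}\mu(s)\frac{|S\cap s^{-1}S|}{|S|}>1-\varepsilon .
\]
Choose $q\in\QQ$ that maximises $\prod_{t\in S}q(\delta_t,\delta_t)$, and put $a_t:=q(\delta_t,\delta_t)$.

The maximum is positive. Indeed, the Hahn--Banach theorem gives functionals $\eta_t$ with $|\eta_t|\leq\nu$ and $\eta_t(\delta_t)=1$. The form $|S|^{-1}\sum_{t\in S}\eta_t(v)\overline{\eta_t(w)}$ belongs to $\QQ$ and is positive at every $\delta_t$, $t\in S$. Thus $a_t>0$ for $t\in S$.

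Differentiating the logarithm of the product along the segment from $q$ to any $q'\in\QQ$ gives
\begin{equation}\label{eq:extremal}
\sum_{t\in S}\frac{q'(\delta_t,\delta_t)}{a_t}\leq|S|.
\end{equation}
On the other hand, $\delta_s\delta_t$ is a unimodular multiple of $\delta_{st}$, and $\mu(rt^{-1})=\mu(tr^{-1})$. Therefore
\[
\sum_{t\in S}\frac{q^\mu(\delta_t,\delta_t)}{a_t}\geq\sum_{r,t\in S}\mu(rt^{-1})\frac{a_r}{a_t}
=\frac12\sum_{r,t\in S}\mu(rt^{-1})\Big(\frac{a_r}{a_t}+\frac{a_t}{a_r}\Big)\geq\kappa|S|.
\]
In particular $\theta:=\sup\{q^\mu(v,v):\nu(v)=1\}$ is positive, and $q^\mu/\theta\in\QQ$. Taking $q'=q^\mu/\theta$ in \eqref{eq:extremal} we get $\theta\geq\kappa>1-\varepsilon$.
\end{proof}

\begin{prop}\label{prop:existence}
There is a tracial state $\phi$ on $A$ with $|\phi|\leq\nu$.
\end{prop}
\begin{proof}
There is a net $(\mu_i)$ of finitely supported symmetric probability measures such that
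\[
\gamma_i(t):=\sum_{s\in H}|\mu_i(st^{-1})-\mu_i(s)|\longrightarrow0\qquad\text{for every }t\in H.
\]
For instance, take $\mu_i=\check\beta_i*\beta_i$, where $\beta_i$ is the uniform measure on a right F\o lner set and $\check\beta_i(s)=\beta_i(s^{-1})$. After enlarging the index set, Lemma \ref{lem:forms} gives forms $q_i\in\QQ$, each of which is the $\mu_i$-average of an element of $\QQ$, and elements $v_i$ with $\nu(v_i)=1$ and $q_i(v_i,v_i)\to1$. Since the cocycle cancels in a sesquilinear expression, we have
\begin{equation}\label{eq:almost_inv}
|q_i(\delta_tv,\delta_tw)-q_i(v,w)|\leq\gamma_i(t)\,\nu(v)\nu(w),\qquad v,w\in A.
\end{equation}

The functionals $\omega_i(f):=q_i(fv_i,v_i)$ satisfy $|\omega_i|\leq\nu$. Passing to a subnet, we may assume that they converge pointwise to a functional $\omega$. Then $|\omega|\leq\nu$ and $\omega(\delta_1)=1$. For finitely supported $f$ we apply \eqref{eq:almost_inv} with $v=\delta_t^*fv_i$ and $w=v_i$, and obtain
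\[
\omega(f^*f)=\lim_i\sum_t\overline{f(t)}\,q_i(\delta_t^*fv_i,v_i)
=\lim_i\sum_t\overline{f(t)}\,q_i(fv_i,\delta_tv_i)=\lim_iq_i(fv_i,fv_i)\geq0 .
\]
By continuity $\omega$ is a state.

Let $\phi(f)$ be the value of a left invariant mean on the function $t\mapsto\omega(\delta_t^*f\delta_t)$. Then $\phi$ is a state with $|\phi|\leq\nu$. It is invariant under conjugation by every $\delta_s$, and hence it is tracial.
\end{proof}

The following lemma is a form of the Kre\u\i n--Lax argument, cf.\ \cite{Lax}.

\begin{lem}\label{lem:Lax}
Let $\Pi$ be a $*$-representation of a $*$-algebra $\mathcal A$ by bounded Hilbert space operators, with a cyclic vector $\zeta$. Let $N$ be a submultiplicative seminorm on $\mathcal A$ such that $|\langle\Pi(b)\zeta,\zeta\rangle|\leq CN(b)$ for all $b\in\mathcal A$. Then $\|\Pi(a)\|\leq N(a)$ for every self-adjoint $a\in\mathcal A$.
\end{lem}
\begin{proof}
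For $b\in\mathcal A$, the spectral measure of $\Pi(a)$ at the vector $\Pi(b)\zeta$ has $2n$-th moment
\[
\langle\Pi(b^*a^{2n}b)\zeta,\zeta\rangle\leq CN(b^*)N(b)N(a)^{2n}.
\]
So this measure is supported in $[-N(a),N(a)]$. The vectors $\Pi(b)\zeta$ are dense, and the claim follows.
\end{proof}

We now prove the key estimate. It will be essential in Section \ref{sec:intersection} that the set $L$ does not depend on the cocycle, the seminorm or the state.

\begin{prop}\label{prop:key}
For every finite $K\subseteq H$ and every $\varepsilon>0$ there is a finite non-empty set $L\subseteq H$, depending only on $H$, $K$ and $\varepsilon$, such that
\[
\frac1{|L|}\sum_{t\in L}\omega(\delta_t^*f^*f\delta_t)\leq\big(\nu(f)+2\varepsilon\|f\|_1\big)^2
\]
for every $\nu$-continuous state $\omega$ and every $f\in A$ supported in $K$.
\end{prop}
\begin{proof}
Choose finite non-empty sets $S,L\subseteq H$, in this order, such that
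\[
|t^{-1}S\,\triangle\,S|\leq\varepsilon^2|S|\ \text{ for }t\in K,\qquad
|sL\,\triangle\,L|\leq\varepsilon^2|L|\ \text{ for }s\in S.
\]

Pointwise conjugation $g\mapsto\overline g$ is an antilinear $*$-isomorphism from $A$ onto $\overline A:=\ell^1(H,\overline\sigma)$. Consider the Banach $*$-algebra $\mathcal A:=A\mathbin{\widehat\otimes}\overline A=\ell^1(H\times H,\sigma\times\overline\sigma)$ with the seminorm
\[
N(a):=\inf\Big\{\sum_k\nu(f_k)\nu(g_k):\ a=\sum_kf_k\otimes\overline{g_k},\ \ \sum_k\|f_k\|_1\|g_k\|_1<\infty\Big\}.
\]
It is submultiplicative and bounded by $\|\cdot\|_1$.

Let $(\pi,\mathcal H,\xi)$ be the GNS triple of $\omega$, and let $P$ be the projection onto $\C\xi$. The formula
\[
\Pi(g\otimes\overline h)T:=\pi(g)T\pi(h)^*
\]
defines a $*$-representation of $\mathcal A$ on the space of Hilbert--Schmidt operators on $\mathcal H$. The vector $P$ is cyclic, and $\langle\Pi(g\otimes\overline h)P,P\rangle=\omega(g)\overline{\omega(h)}$. If $|\omega|\leq C\nu$, this vector state is bounded by $C^2N$. So Lemma \ref{lem:Lax} applies to $\Pi$ and $N$.

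The unitaries $d_t:=\delta_t\otimes\overline{\delta_t}$ satisfy $d_sd_t=d_{st}$. Put $m:=|S|^{-1}\sum_{s\in S}d_s$. Then $\|m\|_1=1$, and
\[
\|m^*d_t-m^*\|_1=\|d_{t^{-1}}m-m\|_1\leq\varepsilon^2,\qquad t\in K.
\]
We also have the identities
\[
f\otimes\overline f=\sum_{t\in K}\overline{f(t)}\;d_t\,(\delta_t^*f\otimes1),\qquad
f^*f\otimes1=\sum_{t\in K}\overline{f(t)}\,(\delta_t^*f\otimes1).
\]
Hence the self-adjoint element $a:=m^*(f^*f\otimes1)m$ satisfies
\[
\|a-m^*(f\otimes\overline f)m\|_1\leq\varepsilon^2\|f\|_1^2,
\]
and so $N(a)\leq\nu(f)^2+\varepsilon^2\|f\|_1^2$. By Lemma \ref{lem:Lax},
\begin{equation}\label{eq:compressed}
\big\|\Pi\big((f\otimes1)m\big)\big\|=\|\Pi(a)\|^{1/2}\leq\nu(f)+\varepsilon\|f\|_1 .
\end{equation}

We test \eqref{eq:compressed} on a vector that is almost fixed by $\Pi(m)$. Put
\[
D:=\frac1{|L|}\sum_{t\in L}\pi(\delta_t)P\pi(\delta_t)^*,\qquad T:=D^{1/2}.
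\]
Then $\|T\|_{\HS}=1$. For $s\in S$ the operator $\pi(\delta_s)D\pi(\delta_s)^*-D$ has trace norm at most $\varepsilon^2$. The Powers--St\o rmer inequality \cite[Lemma 4.1]{PS} says that $\|D_1^{1/2}-D_2^{1/2}\|_{\HS}^2\leq\Tr|D_1-D_2|$ for positive trace class operators $D_1,D_2$. It gives $\|\Pi(d_s)T-T\|_{\HS}\leq\varepsilon$ for $s\in S$, and hence $\|\Pi(m)T-T\|_{\HS}\leq\varepsilon$. Together with \eqref{eq:compressed} this yields
\[
\|\pi(f)T\|_{\HS}\leq\nu(f)+2\varepsilon\|f\|_1 .
\]
It remains to note that $\|\pi(f)T\|_{\HS}^2=\Tr(\pi(f^*f)D)=|L|^{-1}\sum_{t\in L}\omega(\delta_t^*f^*f\delta_t)$.
\end{proof}

\begin{thm}[Automatic positivity]\label{thm:positivity}
Let $H$ be a discrete amenable group, let $\sigma\in Z^2(H,\T)$, and let $\nu$ be an admissible seminorm on $\ell^1(H,\sigma)$. For a tracial state $\phi$ on $C^*(H,\sigma)$ the following conditions are equivalent:
\begin{enumerate}
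\item $\phi$ is $\nu$-continuous.
\item $\phi$ factors through the quotient $C^*(H,\sigma)/\ker\pi_\nu$.
\item $\phi(f^*f)\leq\nu(f)^2$ for all $f\in\ell^1(H,\sigma)$.
\end{enumerate}
Moreover, at least one tracial state satisfies these conditions.
\end{thm}
\begin{proof}
Condition (1) implies (2) by the definition of $\pi_\nu$, and (3) implies (1) by the Cauchy--Schwarz inequality. Existence is Proposition \ref{prop:existence}.

Assume (2). Let $f$ have finite support $K$, let $\varepsilon>0$, and take $L$ from Proposition \ref{prop:key}. Put $c:=|L|^{-1}\sum_{t\in L}\delta_t^*f^*f\delta_t$. Since $\phi$ is tracial, \eqref{eq:norm_states} gives
\[
\phi(f^*f)=\phi(c)\leq\|\pi_\nu(c)\|\leq\big(\nu(f)+2\varepsilon\|f\|_1\big)^2 .
\]
Letting $\varepsilon\to0$ and using density of finitely supported functions, we get (3).
\end{proof}

\begin{cor}\label{cor:l2}
If the canonical trace is $\nu$-continuous, then $\|f\|_2\leq\nu(f)$ for all $f\in\ell^1(H,\sigma)$. If $C^*(H,\sigma)$ is simple, this holds for every admissible seminorm $\nu$.
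\end{cor}
\begin{proof}
Apply Theorem \ref{thm:positivity} to $\tau$. If $C^*(H,\sigma)$ is simple, then the non-zero representation $\pi_\nu$ is faithful, so $\tau$ satisfies (2).
\end{proof}

In particular, taking Fourier coefficients embeds every reduced group Banach algebra of $H$, in the sense of \cite[Definition 1.1]{Phi}, contractively into $\ell^2(H)$.

\begin{rem}
A projective representation $\rho$ on a non-zero Banach space with $M:=\sup_t\|\rho(\delta_t)\|<\infty$ is isometric for the equivalent norm $\xi\mapsto\sup_t\|\rho(\delta_t)\xi\|$. So for bounded representations \eqref{eq:intro} holds with $M\|\rho(f)\|$ on the right-hand side.
\end{rem}

\begin{ex}\label{ex:sharp}
The algebra $M_n(\C)$ is a twisted group algebra of $\Z_n\times\Z_n$, see \cite[Example 5.11]{BK}. The group acts by monomial matrices with unimodular entries, and $\tau$ is the normalised trace. So the operator norm $\nu$ on $\ell^1_n$ is admissible. Let $f$ be the matrix whose first row consists of ones and whose other rows vanish. Then $\nu(f)=1$ and $\tau(|f|^r)^{1/r}=n^{1/2-1/r}$. Thus the $L^2$-norm in Theorem \ref{thm:positivity} cannot be replaced by an $L^r$-norm with $r>2$, or by the $C^*$-norm, even at the cost of a universal constant.
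\end{ex}

\begin{rem}
Discreteness is essential. There is a solvable Lie group whose $L^1$-algebra has a proper ideal that is not annihilated by any non-zero unitary representation \cite{LP}.
\end{rem}

\section{Localisation at isotropy groups}\label{sec:local}

We return to a twisted action $(\alpha,u)$ of an arbitrary discrete group $G$. For $x\in X$ put
\[
G_x:=\{t\in G:\varphi_t(x)=x\},\qquad
G_x^\circ:=\{t\in G:\varphi_t\text{ is the identity near }x\}.
\]
The formula $u_x(s,t):=u(s,t)(x)$ defines a scalar cocycle on $G_x$.

\begin{defn}
The action has \emph{amenable interior isotropy} if $G_x^\circ$ is amenable for every $x\in X$.
\end{defn}

Topological freeness means that all the groups $G_x^\circ$ are trivial. For an amenable action all the groups $G_x$ are amenable. So both classes of actions have amenable interior isotropy.

For a subgroup $H\subseteq G_x$ we define
\[
R_x^H:F(\alpha,u)\to\ell^1(H,u_x),\qquad R_x^H(b)(t):=b(t)(x).
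\]
By \eqref{eq:regular}, the compression of $\Lambda_2(b)$ to $\ell^2(\{x\}\times H)$ is the twisted convolution by $R_x^H(b)$. Hence $R_x^H$ extends to a completely positive contraction $C^*_\red(\alpha,u)\to C^*_\red(H,u_x)$.

Let $F_x^H$ be the set of all $b\in F(\alpha,u)$ with $b(t)(x)=0$ for $t\notin H$. It follows from \eqref{eq:product} that $F_x^H$ is a subalgebra, and that $R_x^H:F_x^H\to\ell^1(H,u_x)$ is a surjective homomorphism. When $H=G_x^\circ$ we simply write $R_x$ and $F_x$.

Now let $\psi$ be a representation of $F(\alpha,u)$. For $f\in\ell^1(G_x,u_x)$, extended by zero to $G$, we put
\[
\nu_x(f):=\inf\big\{\|\psi(b)\|:\ b\in F(\alpha,u),\ \ b(t)(x)=f(t)\text{ for all }t\in G\big\}.
\]

\begin{lem}\label{lem:local}
Assume that $\psi(a)\neq0$ whenever $a\in C_0(X)$ and $a(x)\neq0$. Then $\nu_x$ is an admissible seminorm on $\ell^1(H,u_x)$ for every subgroup $H\subseteq G_x$. Moreover, $\nu_x(R_x^{G_x}(b))\leq\|\psi(b)\|$ for all $b\in F(\alpha,u)$.
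\end{lem}
\begin{proof}
On $\ell^1(H,u_x)$ the seminorm $\nu_x$ is the quotient of $\|\psi(\cdot)\|$ under the homomorphism $F_x^H\to\ell^1(H,u_x)$, so it is submultiplicative. Taking $b=\sum_tf(t)h\delta_t$, where $h\in C_c(X)$ and $h(x)=\|h\|_\infty=1$, we see that $\nu_x\leq\|\cdot\|_1$.

To see that $\nu_x(\delta_1)\geq1$, take $b$ with $b(t)(x)=\delta_1(t)$ for all $t$, and let $\varepsilon>0$. Choose $h\in C_c(X)$ with $0\leq h\leq1$, equal to $1$ near $x$, and with support so small that $\|hb-h\|_1\leq\varepsilon$. There is $k\in C_c(X)$ with $k(x)=1$ and $hk=k$. Since $\psi(k)\neq0$, we have $\|\psi(h)\|\geq1$. Thus $\|\psi(b)\|\geq\|\psi(hb)\|\geq1-\varepsilon$.

For the last assertion we may assume, by continuity, that $b$ has finite support $K$. Choose $h\in C_c(X)$ with $h(x)=\|h\|_\infty=1$ and $h(\varphi_{t^{-1}}(x))=0$ for $t\in K\setminus G_x$. Then $(bh)(t)(x)$ equals $b(t)(x)$ for $t\in G_x$ and vanishes otherwise. Hence $\nu_x(R_x^{G_x}(b))\leq\|\psi(bh)\|\leq\|\psi(b)\|$.
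\end{proof}

Suppose now that the interior isotropy is amenable and that $\psi$ is injective on $C_0(X)$. Let $\pi_x$ be the representation $\pi_\nu$ of $C^*(G_x^\circ,u_x)=C^*_\red(G_x^\circ,u_x)$, where $\nu$ is the restriction of $\nu_x$ to $\ell^1(G_x^\circ,u_x)$. By Lemma \ref{lem:local} and Proposition \ref{prop:existence}, $\pi_x\neq0$ for every $x\in X$.

\begin{prop}\label{prop:ideal}
Under these assumptions
\[
J_\psi:=\{c\in C^*_\red(\alpha,u):\ \pi_x(R_x(c\delta_t))=0\text{ for all }x\in X,\ t\in G\}
\]
is an ideal in $C^*_\red(\alpha,u)$, and $J_\psi\cap C_0(X)=\{0\}$.
\end{prop}
\begin{proof}
Clearly $J_\psi$ is a closed subspace. For $a\in C_b(X)$ we have $R_x(ac)=a(x)R_x(c)=R_x(ca)$ and $a\delta_t=\delta_t\alpha_t^{-1}(a)$. So $J_\psi$ is a $C_b(X)$-bimodule. Since $\delta_s\delta_t=u(s,t)\delta_{st}$, it follows that $J_\psi\delta_s\subseteq J_\psi$ for $s\in G$.

It remains to treat left multiplication by $\delta_g$, $g\in G$. Let $x\in X$ and $y:=\varphi_g(x)$. For $b\in F(\alpha,u)$ and $t\in G$ we have
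\[
(\delta_gb\delta_g^*)(gtg^{-1})(y)=u(g,t)(y)\,\overline{u(gtg^{-1},g)(y)}\;b(t)(x).
\]
Thus conjugation by $\delta_g$ maps $F_x$ onto $F_y$, and there is an isometric linear bijection $\gamma:\ell^1(G_x^\circ,u_x)\to\ell^1(G_y^\circ,u_y)$ with $\gamma(R_x(b))=R_y(\delta_gb\delta_g^*)$. The maps $R_x$, $R_y$ preserve the involution and are multiplicative on $F_x$, $F_y$, so $\gamma$ is a $*$-isomorphism. By \eqref{eq:mult}, $\nu_y\circ\gamma=\nu_x$. Hence the extension of $\gamma$ to the $C^*$-algebras maps $\ker\pi_x$ onto $\ker\pi_y$. For $c\in J_\psi$ and $t\in G$ we therefore get
\[
R_y(\delta_gc\delta_t)=\gamma\big(R_x(c\delta_t\delta_g)\big)\in\ker\pi_y .
\]
So $\delta_gc\in J_\psi$, and $J_\psi$ is an ideal.

Finally, $\pi_x(R_x(a))=a(x)1$ for $a\in C_0(X)$. As every $\pi_x$ is non-zero, $J_\psi\cap C_0(X)=\{0\}$.
\end{proof}

\section{Amenable isotropy and intersection properties}\label{sec:intersection}

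We now show that when the $C^*$-algebraic ideal $J_\psi$ vanishes, the representation $\psi$ dominates the Fourier coefficients.

\begin{prop}\label{prop:lower_bound}
Assume that the interior isotropy is amenable. Let $\psi$ be a representation of $F(\alpha,u)$ that is injective on $C_0(X)$ and satisfies $J_\psi=\{0\}$. Then
\begin{equation}\label{eq:lower}
\Big(\sum_{t\in G_x^\circ}|b(t)(x)|^2\Big)^{1/2}\leq\|\psi(b)\|,\qquad b\in F(\alpha,u),\ \ x\in X.
\end{equation}
\end{prop}
\begin{proof}
By continuity we may assume that $b$ has finite support $K$. Fix $x_0\in X$ and $\varepsilon>0$, and put $K_0:=K\cap G_{x_0}^\circ$. There is an open neighbourhood $U$ of $x_0$ that is fixed pointwise by $K_0$ and satisfies
\begin{equation}\label{eq:nearby}
\sum_{t\in K_0}|b(t)(x)|^2\geq\sum_{t\in K_0}|b(t)(x_0)|^2-\varepsilon,\qquad x\in U.
\end{equation}
Shrinking $U$ once for each element of $K$, we find a non-empty open set $V\subseteq U$ such that each $t\in K$ either fixes $V$ pointwise or satisfies $\varphi_t(V)\cap V=\emptyset$. Let $K_1\supseteq K_0$ be the set of elements of the first kind, and let $H$ be the group they generate. Then $H\subseteq G_x^\circ$ for all $x\in V$, and so $H$ is amenable.

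The space $\mathcal D:=\ell^1(H,C_0(V))$ is a $*$-subalgebra of $F(\alpha,u)$. It is contained in $F_x$ for every $x\in X$. So each $R_x$ restricts to a $*$-homomorphism on the closure $\overline{\mathcal D}\subseteq C^*_\red(\alpha,u)$, and this homomorphism is zero for $x\notin V$. By \eqref{eq:product} and continuity, for $d\in\overline{\mathcal D}$ we have
\[
R_x(d\delta_t)=R_x(d)\delta_t\ \text{ if }t\in G_x^\circ,\qquad R_x(d\delta_t)=0\ \text{ if }t\notin G_x^\circ .
\]
Hence the kernel of the $*$-homomorphism $\bigoplus_{x\in V}\pi_x\circ R_x$ on $\overline{\mathcal D}$ is contained in $J_\psi=\{0\}$. This homomorphism is therefore isometric:
\begin{equation}\label{eq:isometric}
\|d\|_{C^*_\red}=\sup_{x\in V}\|\pi_x(R_x(d))\|,\qquad d\in\overline{\mathcal D}.
\end{equation}

Pick $x_1\in V$ and $h\in C_c(V)$ with $0\leq h\leq1$ and $h(x_1)=1$. By the choice of $V$,
\[
b':=hbh=\sum_{t\in K_1}h^2b(t)\delta_t\in\mathcal D .
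\]
For $x\in V$ the function $f_x:=R_x(b')\in\ell^1(H,u_x)$ is supported in $K_1$. It satisfies $\|f_x\|_1\leq\|b\|_1$ and $\nu_x(f_x)\leq\|\psi(b')\|\leq\|\psi(b)\|$.

Let $L\subseteq H$ be given by Proposition \ref{prop:key} for $K_1$ and $\varepsilon$. The same set works for all $x\in V$. Put
\[
c:=\frac1{|L|}\sum_{t\in L}(b'\delta_t)^*(b'\delta_t)\in\mathcal D,\qquad\text{so that}\qquad
R_x(c)=\frac1{|L|}\sum_{t\in L}\delta_t^*f_x^*f_x\delta_t\quad\text{for }x\in V.
\]
A $\nu_x$-continuous state on $\ell^1(G_x^\circ,u_x)$ restricts to a $\nu_x$-continuous state on $\ell^1(H,u_x)$. Thus \eqref{eq:isometric}, \eqref{eq:norm_states} and Proposition \ref{prop:key} give
\[
\|c\|_{C^*_\red}\leq\big(\|\psi(b)\|+2\varepsilon\|b\|_1\big)^2 .
\]
On the other hand, by \eqref{eq:nearby},
\[
\|c\|_{C^*_\red}\geq\tau(R_{x_1}(c))=\|f_{x_1}\|_2^2=\sum_{t\in K_1}|b(t)(x_1)|^2\geq\sum_{t\in G_{x_0}^\circ}|b(t)(x_0)|^2-\varepsilon .
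\]
Letting $\varepsilon\to0$ we obtain \eqref{eq:lower} at $x_0$.
\end{proof}

\begin{thm}[Uniqueness]\label{thm:main}
Let $(\alpha,u)$ be a twisted action of a discrete group on $C_0(X)$ with amenable interior isotropy. The following conditions are equivalent:
\begin{enumerate}
\item $C_0(X)$ detects ideals in $C^*_\red(\alpha,u)$.
\item Every representation $\psi$ of $F(\alpha,u)$ that is injective on $C_0(X)$ satisfies \eqref{eq:lower}.
\item Every representation $\psi$ of $F(\alpha,u)$ that is injective on $C_0(X)$ satisfies $\|b(t)\|_\infty\leq\|\psi(b)\|$ for all $b\in F(\alpha,u)$ and $t\in G$.
\item In every Banach algebra crossed product $F_\RR(\alpha,u)$, the ideal $\mathcal N_\RR$ is the largest ideal that has zero intersection with $C_0(X)$.
\item $C_0(X)$ detects ideals in every reduced Banach algebra crossed product $F_\RR(\alpha,u)$.
\end{enumerate}
\end{thm}
\begin{proof}
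If (1) holds, then $J_\psi=\{0\}$ by Proposition \ref{prop:ideal}, and (2) follows from Proposition \ref{prop:lower_bound}.

Condition (2) gives $\|b(1)\|_\infty\leq\|\psi(b)\|$. Since $b(t)=(b\delta_t^*)(1)$, condition (3) follows from \eqref{eq:mult}.

Assume (3), and let $I$ be an ideal in $F_\RR(\alpha,u)$ with $I\cap C_0(X)=\{0\}$. Apply (3) to the canonical map $F(\alpha,u)\to F_\RR(\alpha,u)/I$. By continuity we get $\|E_t^\RR(b)\|_\infty\leq\|b+I\|$ for all $b\in F_\RR(\alpha,u)$ and $t\in G$. Hence $I\subseteq\mathcal N_\RR$, which proves (4).

Finally, (5) is a special case of (4), and (1) is a special case of (5).
\end{proof}

\begin{cor}\label{cor:local}
Assume that the interior isotropy is amenable and that $C^*(G_x^\circ,u_x)$ is simple for all $x$ in a dense subset of $X$. Then the conditions of Theorem \ref{thm:main} hold.
\end{cor}
\begin{proof}
Let $\psi$ be injective on $C_0(X)$ and let $c\in J_\psi$. For $x$ in the dense set, $\pi_x$ is faithful. Hence the Fourier coefficients of $c$, whose values at $x$ are $\tau(R_x(c\delta_t^*))$, vanish on this set. They are continuous, so $c=0$. Proposition \ref{prop:lower_bound} now gives condition (2).
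\end{proof}

\begin{rem}
When all the groups $G_x^\circ$ are trivial, Corollary \ref{cor:local} recovers \cite[Proposition 5.5 and Corollary 5.8]{BK}. The amenability assumption in Theorem \ref{thm:main} cannot be omitted: the reduced $C^*$-algebra of a non-abelian free group is simple \cite{Pow}, while its $\ell^1$-algebra has a character.
\end{rem}

\section{Simplicity and ideal structure}\label{sec:consequences}

If $\psi$ is a non-zero representation of $F(\alpha,u)$, then $\ker\psi\cap C_0(X)=C_0(U_\psi)$ for an open set $U_\psi\subseteq X$. This set is invariant by \eqref{eq:mult}. It is different from $X$, because $C_0(X)$ contains an approximate unit for $F(\alpha,u)$.

\begin{thm}[Simplicity]\label{thm:simple}
For a twisted action with amenable interior isotropy the following conditions are equivalent:
\begin{enumerate}
\item $C^*_\red(\alpha,u)$ is simple.
\item Every non-zero representation $\psi$ of $F(\alpha,u)$ satisfies $\sup_t\|b(t)\|_\infty\leq\|\psi(b)\|$ for all $b$.
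\item Every reduced Banach algebra crossed product $F_\RR(\alpha,u)$ is simple.
\end{enumerate}
In particular, these conditions imply that $\ell^1(G,C_0(X))$ and all the algebras $F^P_\red(\alpha,u)$, $P\subseteq[1,\infty]$, are simple.
\end{thm}
\begin{proof}
Under (1) the action is minimal and $C_0(X)$ detects ideals in $C^*_\red(\alpha,u)$. So $U_\psi=\emptyset$ for every non-zero $\psi$, and Theorem \ref{thm:main} gives (2). Applying (2) to the quotient by a proper ideal $I$ of $F_\RR(\alpha,u)$ shows that $I\subseteq\mathcal N_\RR$, which gives (3). Condition (1) is a special case of (3).
\end{proof}

\begin{ex}
Let $G=\Z^2\rtimes_B\Z$ for a hyperbolic matrix $B\in SL_2(\Z)$, let $\theta$ be irrational, and put
\[
\sigma\big((v,k),(w,l)\big):=\exp\big(\pi i\theta\det(v,B^kw)\big).
\]
The algebra $C^*(G,\sigma)$ is the crossed product of an irrational rotation algebra by $\Z$, and it is simple, see \cite{BCHL}. Hence $\ell^1(G,\sigma)$ is simple, and $\|f\|_2\leq\|\rho(f)\|$ for every isometric $\sigma$-representation $\rho$ on a non-zero Banach space.

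Powers averaging fails in $\ell^1(G,\sigma)$. Indeed, the centraliser of $t=(0,1)$ is the group generated by $t$, and $\sigma$ is trivial on it. So two conjugates $\delta_g\delta_t\delta_g^*$ are either equal or disjointly supported, and all their convex combinations have $\ell^1$-norm one.
\end{ex}

Recall from \cite[Section 6]{BK} that $C_0(X)$ \emph{separates ideals} in a crossed product if different ideals have different intersections with $C_0(X)$. A crossed product is \emph{residually reduced} if, for every open invariant set $U$, its quotient by the ideal generated by $C_0(U)$ is a reduced crossed product for the restricted action on $X\setminus U$. The algebras $F(\alpha,u)$ and $F^P(\alpha,u)$ with $P\subseteq\{1,\infty\}$ always have this property \cite[Proposition 6.10]{BK}.

\begin{thm}[Separation of ideals]\label{thm:lattice}
Assume that all the groups $G_x$ are amenable and that $C_0(X)$ separates ideals in $C^*_\red(\alpha,u)$. Then $C_0(X)$ separates ideals in every residually reduced crossed product $F_\RR(\alpha,u)$. Hence the ideal lattices of $F_\RR(\alpha,u)$ and $C^*_\red(\alpha,u)$ are both isomorphic to the lattice of open invariant subsets of $X$. If $X$ is second countable, the prime ideal space of $F_\RR(\alpha,u)$ is homeomorphic to the quasi-orbit space.
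\end{thm}
\begin{proof}
By \cite[Lemma 6.11]{BK}, $C_0(X)$ separates ideals in a crossed product if and only if $C_0(X\setminus U)$ detects ideals in the quotient corresponding to $U$, for every open invariant $U$. In that case the crossed product is residually reduced, and its ideals correspond to open invariant sets.

Applied to $C^*_\red(\alpha,u)$, this shows that the restriction of $(\alpha,u)$ to any closed invariant set satisfies condition (1) of Theorem \ref{thm:main}. Such a restriction has amenable interior isotropy, so it satisfies condition (5) as well. The same lemma, applied to $F_\RR(\alpha,u)$, gives the first two assertions. The last one follows from \cite[Proposition 6.18]{BK}.
\end{proof}

Without any assumption on the $C^*$-algebra we still obtain a positive functional. For quotient maps this gives the Wiener property in the sense of Leptin \cite{Lep}.

\begin{prop}
Assume that all the groups $G_x$ are amenable. For every non-zero representation $\psi$ of $F(\alpha,u)$ there is a state $\vartheta$ on $C^*_\red(\alpha,u)$ with $|\vartheta(b)|\leq\|\psi(b)\|$ for $b\in F(\alpha,u)$. In particular, every proper ideal of $F(\alpha,u)$ is annihilated by an irreducible $*$-representation of $C^*_\red(\alpha,u)$.
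\end{prop}
\begin{proof}
Take $x\notin U_\psi$. Lemma \ref{lem:local} and Proposition \ref{prop:existence} give a state $\phi$ on $C^*_\red(G_x,u_x)$ with $|\phi|\leq\nu_x$ on $\ell^1(G_x,u_x)$. By Lemma \ref{lem:local} again, $\vartheta:=\phi\circ R_x^{G_x}$ is as required. If $\psi$ is the quotient map by a proper ideal $I$, then $\vartheta$ vanishes on $I$, and hence so does its GNS representation. Any irreducible representation of the image then annihilates $I$.
\end{proof}

For amenable groups we may also apply Theorem \ref{thm:positivity} to the crossed product as a whole.

\begin{thm}[Finiteness]\label{thm:finite}
Let $G$ be amenable, let $X$ be compact, and let $\mu$ be an invariant Radon probability measure on $X$. In every Banach algebra crossed product,
\[
\sum_{t\in G}\int_X|E_t^\RR(b)|^2\,d\mu\leq\|b\|_\RR^2,\qquad b\in F_\RR(\alpha,u).
\]
If $\mu$ has full support, which is automatic for minimal actions, then every reduced crossed product $F_\RR(\alpha,u)$ is semisimple and stably finite. The latter means that square matrices over it that are invertible on one side are invertible.
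\end{thm}
\begin{proof}
The elements $w\delta_t$, where $w\in C_u(X)$ and $t\in G$, form a group $\Gamma$ of norm one unitaries in $F(\alpha,u)$. It has an abelian normal subgroup with quotient $G$, so it is amenable as a discrete group. The natural $*$-homomorphism $\ell^1(\Gamma)\to F(\alpha,u)$ is contractive and has dense range.

The tracial state $\phi(b):=\int_Xb(1)\,d\mu$ on $F(\alpha,u)$ is bounded by $\|\cdot\|_\RR$. Pulling $\phi$ and $\|\cdot\|_\RR$ back to $\ell^1(\Gamma)$ and applying Theorem \ref{thm:positivity}, we get
\[
\sum_{t\in G}\int_X|b(t)|^2\,d\mu=\phi(b^*b)\leq\|b\|_\RR^2,\qquad b\in F(\alpha,u).
\]
Let $M$ be the finite von Neumann algebra generated by the GNS representation of $\phi$. Then $L^2(M)=\ell^2(G,L^2(\mu))$. The map $F(\alpha,u)\to L^2(M)$ extends to a contraction $j:F_\RR(\alpha,u)\to L^2(M)$, which is given by $j(b)=(E_t^\RR(b))_{t\in G}$. This proves the first assertion. The product $L^2(M)\times L^2(M)\to L^1(M)$ is continuous, so $j$ is a homomorphism into the algebra of operators affiliated with $M$.

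From now on assume that $\mu$ has full support and that the crossed product is reduced. Then $j$ is injective. We use the same letters $\phi$ and $j$ for the extensions to matrices.

Suppose that $yz=1$ in $M_n(F_\RR(\alpha,u))$. Then $e:=j(1-zy)$ is a square integrable idempotent with $\phi(e)=0$. Let $l\in M_n(M)$ be its left support projection. We have $le=e$, and $(e-1)e=0$ gives $el=l$. Thus $\phi(l)=\phi(el)=\phi(le)=0$. Hence $e=0$, and $zy=1$.

For semisimplicity we use the Fuglede--Kadison determinant $\Delta(y)=\exp\phi(\log|y|)$ on the invertible elements of $M$. It satisfies $\Delta(\exp b)=\exp(\operatorname{Re}\phi(b))$, see \cite{FK}, and $\Delta(y)\leq\phi(y^*y)^{1/2}$ by Jensen's inequality. Therefore
\[
\exp(\operatorname{Re}\phi(b))\leq\|\exp b\|_\RR
\]
for $b\in F(\alpha,u)$, and by continuity for all $b\in F_\RR(\alpha,u)$. If $b$ is quasinilpotent and $\lambda\in\C$, then $\|\exp(n\lambda b)\|_\RR^{1/n}\to1$. So $\operatorname{Re}(\lambda\phi(b))\leq0$ for all $\lambda$, that is, $\phi(b)=0$.

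Consequently, for $b$ in the Jacobson radical we have $\int_XaE_t^\RR(b)\,d\mu=\phi(ab\delta_t^*)=0$ for all $a\in C(X)$ and $t\in G$. Hence $j(b)=0$, and so $b=0$.
\end{proof}

\end{document}
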